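# Multiplicity-free restrictions of irreducible modules for orthogonal algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an algebraically closed field of odd characteristic $p$, let $G=\mathrm{Spin}_N(K)$ and let $H=\mathrm{Spin}_{N-1}(K)$. We determine all irreducible $KG$-modules whose restriction to $H$ is completely reducible, or equivalently multiplicity-free, and we give the summands explicitly. The rank and the highest weight are arbitrary. The infinite families of Seitz and Ford appear among the cases with one or two summands. For $p\ge7$ we also show that the general branching problem for this pair contains the problem of deciding whether $p$ divides a Littlewood–Richardson coefficient.

## 1. Introduction

The restriction of an irreducible module $V$ for a simple algebraic group to a closed subgroup $H$ has been studied since Dynkin's work on maximal subgroups. In positive characteristic, the cases where $H$ is connected and $V|_H$ is irreducible were found by Seitz [15] and Testerman [18]. Disconnected subgroups of classical groups were considered by Ford [7], and the maximal geometric ones by Burness, Ghandour and Testerman [3].

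The most intricate examples in odd characteristic come from the embedding $\mathrm{Spin}_{N-1}<\mathrm{Spin}_N$. They are Seitz's family for $B_{n-1}<D_n$, completed by Cavallin and Testerman [6], and Ford's family for $D_n.2<B_n$ (see [3, Remark 1(d)]). Their highest weights have arbitrarily many non-zero coefficients, linked by congruences modulo $p$. For $D_n<B_n$, Cavallin [5] went on to list the restrictions with exactly two composition factors. We refer to [4] for a survey.

These results are fragments of a modular branching rule for orthogonal groups, and no such rule is known. More has been done for $\mathrm{GL}_{n-1}<\mathrm{GL}_n$. There Kleshchev [8] described the first level of the restriction, Shchigolev [16] treated some higher levels, and Brundan, Kleshchev and Suprunenko [2] classified the completely reducible restrictions. In characteristic zero, Liebeck, Seitz and Testerman [9] have moved on from irreducible restrictions to multiplicity-free ones, where no composition factor is repeated. In this paper we solve both the complete reducibility problem and the multiplicity-free problem for the orthogonal pair, in every odd characteristic.

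Let $G=\mathrm{Spin}_N(K)$ and $H=\mathrm{Spin}_{N-1}(K)$ have ranks $n$ and $r$. Let $\lambda=\sum a_i\lambda_i=\sum l_i\varepsilon_i$ be a $p$-restricted weight for $G$, where the $\lambda_i$ are the fundamental weights. Set
$$\bar\lambda=\sum_{i\le r}l_i\varepsilon_i,\qquad c_j=l_j+\tfrac12(N-1)-j\in\mathbb F_p\quad(1\le j\le r).$$
We attach to $\lambda$ a multiset $\Theta$ of elements of $\mathbb F_p$ and some connected graphs, called *tracks*.

The vertices of a track are vectors $v=\sum d_i\varepsilon_i$ with non-negative integer coefficients. An edge from $v$ to $v+\varepsilon_j$ has *label* $y=c_j-d_j$, its reverse has label $1-y$, and a loop has label $\frac12$. A vertex *uses* $z\in\mathbb F_p$ if $-z$ is the only label on the edges leaving it. Putting $b_i=c_i-d_i$, we call $v$ *open at stage $j$* if no final segment of the word
$$b_{j+1},\ \dots,\ b_r,\ [0],\ -b_r,\ \dots,\ -b_{j+1}\tag{1.1}$$
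contains more $1$s than $0$s. The middle letter $0$ is present only when $N$ is even.

The initial data are as follows.

| Case | $\Theta$ | Tracks |
|---|---|---|
| $N$ odd | $\{0\}$ | none |
| $N$ even, $l_n\equiv0\pmod p$ | $\{\frac12\}$ | none |
| $N$ even, $l_n\not\equiv0\pmod p$ | $\{\frac12+l_n,\ \frac12-l_n,\ -\frac12\}$ | the vertex $0$ with a loop |

For $j=r,\dots,1$ in turn, put $c=c_j$ and carry out *stage $j$*:

1. If $c\notin\Theta$, add $c$ and $-c$ to $\Theta$ and start a new track with the single vertex $0$. During this stage that vertex counts as using $c$.
2. Replace one copy of $c$ in $\Theta$ by $c+1$.
3. For each vertex $v$ that uses $c$, let $D\ge0$ be minimal such that $c-D\in\Theta$ or $D=p-1$. In this test, ignore the zeros of $\Theta$ if $v$ is open. Attach to $v$ the path $v,v+\varepsilon_j,\dots,v+D\varepsilon_j$, which we call a *tail*.
4. Reject $\lambda$ if two tracks have a label in common, or if $0$ is a label and $0\notin\Theta$.

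We say that $\lambda$ is *admissible* if it is never rejected.

**Theorem 1.** *Let $p>2$ and $N\ge4$. Let $V=L_G(\lambda)$, where $\lambda=\sum_ip^i\lambda^{(i)}$ and each $\lambda^{(i)}$ is $p$-restricted. The following are equivalent:*

(i) *$V|_H$ is completely reducible;*

(ii) *$V|_H$ is multiplicity-free;*

(iii) *every $\lambda^{(i)}$ is admissible.*

*If $\lambda$ is $p$-restricted and admissible, with tracks $\Gamma_1,\dots,\Gamma_k$, then*
$$V|_H=\bigoplus_{v_1\in\Gamma_1,\dots,v_k\in\Gamma_k}L_H(\bar\lambda-v_1-\dots-v_k),$$
*and every summand is $p$-restricted. In general, when* (iii) *holds, the summands are the modules $L_H(\sum_ip^i\mu^{(i)})$ such that $L_H(\mu^{(i)})$ is a summand of $L_G(\lambda^{(i)})$ for all $i$.*

**Remark 1.** We record some consequences and an example.

(a) For each $k$, the theorem determines the multiplicity-free restrictions of length $k$. Since $L_H(\bar\lambda)$ always occurs exactly once, this covers all restrictions of length at most two.

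(b) Ford's congruences can be read off directly. Let $N=2n+1$ and $a_n=1$. After stage $n$ there is one track, whose two vertices use $-\frac12$, and $\Theta=\{-\frac12,0,c_n+1\}$. No further vertex appears precisely when, at each later stage, $c_j$ is one of the other two elements of $\Theta$. One of these is $c_{j+1}+1$, which corresponds to $a_j=0$. The other is initially $0$, which gives $2a_j\equiv-2(n-j)-1$. After a stage $i<n$ with $a_i\ne0$ it is $c_{i+1}+1$, which gives $a_j+a_i\equiv j-i$.

(c) Let $N=7$, $p=3$ and $\lambda=(\frac52,\frac32,\frac12)$, so $(c_1,c_2,c_3)=(0,1,2)$. Then $\Theta$ becomes $\{0,0,1\}$, $\{0,0,2\}$ and $\{0,1,2\}$ in turn, and there is one track, with six vertices. The summands have highest weights $(\frac52,\frac32,\pm\frac12)$, $(\frac52,\frac12,\pm\frac12)$ and $(\frac32,\frac12,\pm\frac12)$. This agrees with the dimensions $384=2(116+60+16)$; see [10].

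(d) For $p$-restricted $\lambda$, the proof shows that (i) holds if and only if the Casimir element of $H$ is diagonalizable on $V$.

(e) By Steinberg's restriction theorem, (iii) also describes the irreducible modules for a finite spin group, in odd defining characteristic, that are multiplicity-free for $\mathrm{Spin}_{N-1}(q)$.

One might hope that a similar rule describes the composition factors of every restriction. Our second theorem shows what such a rule would have to do. Let $p\ge7$, $1\le k\le q$ and $N\ge6pq+4$. Choose a set $S\subseteq\{1,\dots,n-2\}$ of size $3q$, with consecutive thirds $S_1,S_2,S_3$, such that the weight $\lambda=\sum_{j\in S}\lambda_j$ has $c_j=a$ for all $j\in S_a$. This is possible because the condition only prescribes each element of $S$ modulo $p$. Number the elements of each $S_a$ from $1$ to $q$ in increasing order.

Given partitions $\alpha,\beta,\gamma$ inside the $k\times(q-k)$ rectangle, let $T\subseteq S$ consist of the elements numbered
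$$\alpha_i+k+1-i\ \text{ in }S_1,\qquad\beta_i+k+1-i\ \text{ in }S_2,\qquad q-k+i-\gamma_i\ \text{ in }S_3\qquad(1\le i\le k).$$
Put $\mu_T=\bar\lambda-\sum_{j\in T}\varepsilon_j$.

**Theorem 2.** *Suppose $|\alpha|+|\beta|=|\gamma|$, and let $c^\gamma_{\alpha\beta}$ be the Littlewood–Richardson coefficient. Then*
$$[\,L_G(\lambda)|_H:L_H(\mu_T)\,]=\begin{cases}1&\text{if }p\nmid c^\gamma_{\alpha\beta},\\0&\text{if }p\mid c^\gamma_{\alpha\beta}.\end{cases}$$
*In the first case $L_G(\lambda)$ contains a maximal vector for $H$ of weight $\mu_T$.*

Both proofs rest on a recursion, from $N-2$ to $N$, for the resolvent of a Casimir operator. The use of this operator to separate the components of a vector operator goes back to Bracken and Green [1]. Lemma 3.3 is a modular version of computations of Perelomov and Popov [12] and Protsak [13], and relation (4.4) is taken from Nazarov [11]. The idea that numbers from Schubert calculus can occur as $1\times1$ forms in modular representation theory is due to Williamson [19].

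Section 2 sets up a polynomial model for $V$, and Section 3 establishes the recursion. Theorem 1 is proved in Section 4, and Theorem 2 in Section 5.

## 2. Preliminaries

### 2.1. Notation

In Sections 2 and 3 we allow $p=0$. Standard facts on algebraic groups can be found in [14].

Let $W$ be the natural module for $G$. Fix $e\in W$ with $(e,e)=1$, and put $U=e^\perp$, so that $H=\mathrm{Spin}(U)$. Take a basis $(w_i)$ of $U$ consisting of hyperbolic pairs $w_{\pm1},\dots,w_{\pm r}$, together with a unit vector $w_0$ orthogonal to them if $N$ is even. Let $(w^i)$ be the dual basis. We identify the Lie algebra $\mathfrak g$ of $G$ with $\Lambda^2W$ by $(a\wedge a')z=(a',z)a-(a,z)a'$, and we put $X_w=w\wedge e$ for $w\in U$. A *maximal vector* always means one for $H$.

Let $\sigma$ be the isometry that swaps $w_i$ with $w_{-i}$ for $i\ge1$, negates $w_0$ and fixes $e$. The module $V=L_G(\lambda)$ has a non-degenerate symmetric form $\langle\,,\rangle$ for which $g\in G$ has adjoint $\sigma g^{-1}\sigma$. In particular, $X_w$ has adjoint $-X_{\sigma w}$.

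Primes refer to the space $W'=\langle w_1,w_{-1}\rangle^\perp$. For $N\le2$ we regard $H$ as trivial, and $V$ is one-dimensional. For $N\ge3$ put
$$\delta=\tfrac12\dim U',\qquad c=c_1=l_1+\delta.$$
*Level $d$* of $V$ is the sum of the weight spaces with first coordinate $l_1-d$. By Smith's theorem [17], level $0$ is the irreducible $G'$-module $V'$ of highest weight $(l_2,l_3,\dots)$. It is also the fixed space of the unipotent group $Q=\{\exp(w_1\wedge\xi):\xi\in W'\}$.

### 2.2. A polynomial model

Let $\pi:V\to V'$ be the projection. Send $\psi\in V$ to the function $\xi\mapsto\pi(\exp(w_1\wedge\xi)\psi)$. This embeds $V$ in $K[W']\otimes V'$, since a non-zero kernel would contain a $Q$-fixed vector. Level $d$ consists of polynomials of degree $d$, and $Q$ acts by translations.

Write $\xi=y+te$ with $y\in U'$, and let $E$ be the Euler operator. Conjugation by $\exp(w_1\wedge\xi)$ shows that $w_1\wedge w$ acts as $\partial_w$, and that
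$$\begin{aligned}Y_w:=w_{-1}\wedge w&=(\xi,w)(E-l_1)+(w\wedge\xi)'-\tfrac12(\xi,\xi)\partial_w&&(w\in W'),\\X_w&=X'_w-t\partial_w+(w,y)\partial_t&&(w\in U').\end{aligned}\tag{2.1}$$
Here primed operators act on $V'$. Note that $X_{w_1}=\partial_t$ and $X_{w_{-1}}=Y_e$. Define the $H'$-submodule
$$V'_d=\{m\in V':t^dm\in V\}.$$

**Lemma 2.1.**

(i) *The maximal vectors of level $d$ are the vectors $t^df'$ with $f'\in V'_d$ maximal. A maximal vector is determined up to a scalar by its weight.*

(ii) *Suppose $p>0$ and $\lambda$ is $p$-restricted. Then $V'_d=0$ for $d\ge p$, and $V'_{d+1}\subseteq V'_d$. Every weight vector killed by the positive root vectors of $\mathrm{Lie}(H)$ is maximal.*

(iii) *If $N\ge5$ and $V'_d\ne0$, then $d\le l_1-l_2$.*

*Proof.* A vector is fixed by $Q\cap H$ if and only if it does not depend on $y$. This gives (i), by induction on $N$.

For (ii), Curtis's theorem implies that only level $0$ contains non-zero vectors killed by all $\partial_w$ with $w\in W'$. Let $\psi\neq0$ have level $d$ and be killed by $\partial_w$ for all $w\in U'$. Take $k$ maximal with $\partial_t^k\psi\ne0$. Then $k<p$ and $\partial_t^k\psi$ has level $0$, so $d=k<p$. Hence $\psi$ does not depend on $y$. The assertions follow by induction and by applying $\partial_t$.

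For (iii), take $0\ne m\in V'_d$. Choose $g\in G'$ such that $(ge,w_{-2})\ne0$ and $gm$ has a non-zero component of weight $\lambda$. The value of $g(t^dm)$ at $\xi=sw_{-2}$ is $s^d(ge,w_{-2})^dgm$. Therefore $\lambda-d(\varepsilon_1-\varepsilon_2)$ is a weight of $V$. ∎

**Lemma 2.2.** *The following are equivalent: $V|_H$ is completely reducible; $V|_H$ is multiplicity-free; no maximal vector is isotropic.*

*Proof.* The first condition implies the second by Lemma 2.1(i). An isotropic maximal vector generates a submodule $M\subseteq M^\perp$, and $M$ has the same composition factors as $V/M^\perp$. So the second implies the third. If the third holds, then every irreducible submodule is non-degenerate, and so the socle has zero orthogonal complement. ∎

## 3. Resolvents

For a $KH$-module $M$, define $x\in\mathrm{End}_H(M\otimes U)$ by
$$x(m\otimes w)=(1-\tfrac12\dim U)\,m\otimes w-\sum_i(w\wedge w^i)m\otimes w_i.$$
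Let $\mathcal C$ be the Casimir element of $H$, normalized to act on $L_H(\mu)$ by $(\mu,\mu+2\rho)$. It is self-adjoint, and on $M\otimes U$ we have
$$\mathcal C=\mathcal C\otimes1+1-2x.\tag{3.1}$$

For an $H$-map $\phi:M\otimes U\to V$, write $\phi_wm=\phi(m\otimes w)$ and $\tau(\phi)=\sum_iX_{w^i}\phi_{w_i}$. The operators $X_w$ define such a map $X:V\otimes U\to V$. Put
$$R(u)=X(u-x)^{-1},\qquad\Psi(u)=u-\tfrac12\dim U+\tau(R(u)).$$
Let $\mathrm{ev}:V\to V'$ be evaluation at $\xi=e$.

**Proposition 3.1.** *Let $m\in V'_d$, $w\in U'$ and $b=c-d$. Then*
$$\begin{aligned}\mathrm{ev}\,R(u)_{w_1}t^dm&=\frac d{u+b}\,m,\qquad\qquad\mathrm{ev}\,R(u)_w\,t^dm=\frac{u+c}{u+b}\,R'(u)_wm,\\\mathrm{ev}\,R(u)_{w_{-1}}t^dm&=\Big(1+\frac d{2(u+b)}-\frac{u+c}{u^2-b^2}\,\Psi'(u)\Big)m,\\\mathrm{ev}\,\Psi(u)\,t^dm&=\frac{(u+c)(u-c-1)}{u^2-b^2}\,\Psi'(u)m.\end{aligned}$$

*Proof.* For $\psi$ of level $k$ and $w\in U'$, formula (2.1) gives
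$$\begin{aligned}\mathrm{ev}\,X_{w_1}\psi&=k\,\mathrm{ev}\,\psi,&\mathrm{ev}\,X_w\psi&=X'_w\,\mathrm{ev}\,\psi-\mathrm{ev}\,\partial_w\psi,\\\mathrm{ev}\,X_{w_{-1}}\psi&=(\tfrac k2-l_1)\,\mathrm{ev}\,\psi,&\mathrm{ev}\,Y_w\psi&=X'_w\,\mathrm{ev}\,\psi-\tfrac12\mathrm{ev}\,\partial_w\psi.\end{aligned}$$
For an $H$-map $\phi:V\otimes U\to V$, define maps on $V'_d$ by $\phi^\pm m=\mathrm{ev}\,\phi_{w_{\pm1}}t^dm$ and $\phi^0_wm=\mathrm{ev}\,\phi_wt^dm$. Then $(X^+,X^0,X^-)=(d,X',\frac d2-l_1)$.

For $w,w'\in U'$ we have $\partial_w(t^dm)=0$, and equivariance gives
$$[Y_w,\phi_{w_1}]=-\phi_w,\quad[Y_w,\phi_{w'}]=(w,w')\phi_{w_{-1}},\quad[\partial_w,\phi_{w_1}]=0,\quad[\partial_w,\phi_{w'}]=(w,w')\phi_{w_1}.$$
Expand $\phi x$ and move each $Y_w$ to the left. This yields
$$(\phi x)^+=-b\phi^+,\qquad(\phi x)^0=\phi^0x'+X'\phi^+,\qquad(\phi x)^-=b\phi^--\tau(\phi^0)+\delta\phi^+.\tag{3.2}$$
Now solve $R(u-x)=X$. The first two components give $R^+=d/(u+b)$ and $R^0=(1+R^+)R'$. Since $\tau(R')=\Psi'-u+\delta$, the third gives
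$$(u-b)R^-=\tfrac d2-c+(1+R^+)(u-\Psi'),$$
which is the stated formula. Finally,
$$\mathrm{ev}\,\tau(R)t^dm=\big((\tfrac{d-1}2-l_1-2\delta)R^++\tau(R^0)+(d+1)R^-\big)m,$$
and substitution gives the formula for $\Psi$. ∎

The operator $\Psi(u)$ commutes with $H$. Let $f$ be a maximal vector of weight $\mu=\bar\lambda-\sum d_j\varepsilon_j$, and put $b_j=c_j-d_j$. Then $\Psi(u)$ acts on $f$ by the scalar
$$\Psi_\mu(u)=\Psi_*(u)\prod_{j=1}^r\frac{(u+c_j)(u-c_j-1)}{u^2-b_j^2}.\tag{3.3}$$
The factor $\Psi_*$ comes from the cases $N=1,2$. It equals $u$ if $N$ is odd, and $u-\frac12-l_n^2/(u-\frac12)$ if $N$ is even.

Let $P_\mu$ be the monic polynomial of least degree such that $XP_\mu(x)$ kills $f\otimes U$. It is the common denominator of the vectors $R(u)_wf$, so $C_\mu=P_\mu\Psi_\mu$ is a polynomial. By (3.1), $P_\mu$ has no repeated root if $\mathcal C$ is diagonalizable on $V$.

When $f=t^df'$, we write $\mu'$ for the weight of $f'$, and $P',C',\Psi'$ for the corresponding functions. We also write $b=c-d$.

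**Corollary 3.2.** *Let $P^\circ$ be the denominator of $\frac{u+c}{(u+b)P'}$.*

(i) *If $C'(b)=0$, then $P_\mu=P^\circ$. Otherwise $P_\mu$ is the denominator of $\frac{u+c}{(u^2-b^2)P'}$.*

(ii) *The vector $(XP^\circ(x))_{w_{-1}}f$ is a multiple of $t^{d+1}f'$, and it is non-zero if $P_\mu\ne P^\circ$.*

(iii) *For $m\in V'_d$ and $w\in U'$ we have $(X(x+b))_w\,t^dm=t^d(X'(x'+c))_wm$. In particular, $X'(x'+c)$ maps $V'_d\otimes U'$ into $V'_d$.*

*Proof.* The vector $\phi_{w_1}t^dm$ is fixed by $Q\cap H$, so it equals $t^{d-1}\phi^+m$. If it vanishes, the same argument gives $\phi_wt^dm=t^d\phi^0_wm$ for $w\in U'$. If these vanish too, then $\phi_{w_{-1}}t^dm=t^{d+1}\phi^-m$. Now (i) and (ii) follow from Proposition 3.1, and (iii) follows from (3.2). ∎

Call a weight $\mu$ *open* if no final segment of $b_1,\dots,b_r,[0],-b_r,\dots,-b_1$ contains more $1$s than $0$s. We write $\mathrm{tr}$ for the partial trace over $U$.

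**Lemma 3.3.** *Consider $x$ on $L_H(\mu)\otimes U$, and put $O_\mu(u)=2u-(2u-1)\,\mathrm{tr}(u-x)^{-1}$. Then*
$$O_\mu(u)\,\Psi_\mu(1-u)=2(1-u)\,\Psi_\mu(u).\tag{3.4}$$
*Moreover, $1-x$ is invertible if and only if $\mu$ is open.*

*Proof.* Let $\phi$ be an $H$-endomorphism of $L_H(\mu)\otimes U$. Restrict it to (top level)$\,\otimes\,U$ and project back to this space. The result has three diagonal blocks $\phi^+,\phi^0,\phi^-$, corresponding to $w_1$, $U'$ and $w_{-1}$. These determine $\phi$. Indeed, if they vanish, then equivariance under the opposite of $Q\cap H$ shows that the whole image of $\phi$ projects to zero. The first tensor factors occurring in this image then span a proper submodule of $L_H(\mu)$, so $\phi=0$.

With $b=b_1$, the commutation relations used for (3.2) give
$$(\phi x)^+=-b\phi^+,\qquad(\phi x)^0=\phi^0x'-\phi^+,\qquad(\phi x)^-=b\phi^--\mathrm{tr}\,\phi^0.$$
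So the blocks of $(u-x)^{-1}$ are
$$\frac1{u+b},\qquad\frac{u+b-1}{u+b}(u-x')^{-1},\qquad\frac1{2u-1}\Big(\frac1{u+b}+\frac{u+b-1}{u^2-b^2}\,O_{\mu'}\Big).$$
Adding the traces gives $O_\mu=O_{\mu'}\cdot\frac{(u-1)^2-b^2}{u^2-b^2}$. The initial value is $2u$ if $N=1$, and $2(u-1)$ if $N=2$. Comparison with (3.3) proves (3.4).

Let $\mathcal O$ be the local ring at $u=1$. Let $\mathcal I$ be the $\mathcal O$-module generated by $1$ and the entries of $(u-x)^{-1}$. Then
$$\mathcal I=\mathcal O+\frac{u+b-1}{u+b}\Big(\mathcal I'+\frac{O_{\mu'}}{u-b}\,\mathcal O\Big).$$
Iterating, $\mathcal I=\mathcal O$ if and only if the product of $(u-z-1)/(u-z)$ over the letters $z$ of any final segment is regular at $1$. This says that $\mu$ is open. ∎

## 4. Completely reducible restrictions

### 4.1. The main result

The labels leaving any vertex of a track lie in a set of the form $\{y,-y\}$, as one sees from the construction.

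**Proposition 4.1.** *Let $\lambda$ be $p$-restricted. If $\mathcal C$ is diagonalizable on $V$, then $\lambda$ is admissible. If $\lambda$ is admissible, with tracks $\Gamma_i$, then the following hold.*

(a) *No maximal vector is isotropic. Their weights are the $\mu=\bar\lambda-\sum v_i$ with $v_i\in\Gamma_i$.*

(b) *$P_\mu$ is the product of $u-y$ over the distinct labels $y$ leaving the $v_i$. If $y_i$ is a label leaving $v_i$, then*
$$\Psi_\mu=\prod_{z\in\Theta}(u-z)\Big/\prod_i(u^2-y_i^2).$$

(c) *If $\eta\neq\mu$ is obtained from $\mu$ by moving one $v_i$ along an edge, then $X(L_H(\mu)\otimes U)$ is not orthogonal to $L_H(\eta)$.*

By (b), the roots of $C_\mu$ are obtained from $\Theta$ by deleting the elements used by the $v_i$. In particular, every used element lies in $\Theta$.

### 4.2. Passing to the next level

Assume that $\lambda$ is $p$-restricted and $V'|_{H'}$ is completely reducible. Let $d\le p-2$, and assume that no maximal vector of level $d$ is isotropic. Since $V'$ is multiplicity-free, the form $\langle t^dm,t^dm'\rangle$ is non-degenerate on every submodule of $V'_d$.

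Fix a maximal vector $f=t^df'$ of weight $\mu$. Let $M$ be the summand of $V'$ containing $f'$, and put $f^-=t^{d+1}f'$. The polynomial $P'$ has no repeated root.

**Lemma 4.2.**

(i) *If $P_\mu\ne P^\circ$, then $f^-\in V$. It is non-isotropic if $P^\circ(b)\ne0$.*

(ii) *If $P_\mu(b)\ne0$, then $f^-\notin V$.*

(iii) *If $P'(b)=C'(b)=0$ and $b\ne-c$, then $f^-\notin V$.*

(iv) *If $b=0$, $P'(1)\ne0$ and $\mu'$ is not open, then $f^-\notin V$.*

*Proof.* Suppose $f^-\in V$. By (3.1), for every polynomial $h$ we have
$$\langle(Xh(x))_{w_{-1}}f,f^-\rangle=h(b)\langle Y_ef,f^-\rangle=-h(b)(d+1)\langle f,f\rangle.$$
Taking $h=P_\mu$ gives (ii). Taking $h=P^\circ$ and using Corollary 3.2(ii) gives (i).

For $\theta=\sum m\otimes w\in V'_d\otimes U'$, put $\hat\theta=\sum(y,w)m$ and $Y(\theta)=\sum Y_wt^dm\in V$. By (2.1),
$$Y(\theta)=t^d\,\widehat{(1-b-x')\theta}+t^{d+1}X'\theta.\tag{4.1}$$
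For an $H'$-map $\phi:M\otimes U'\to V'_d$, put $\theta_\phi=\sum_i\phi_{w_i}f'\otimes w^i$. Equivariance gives $x'\theta_\phi=\theta_{\phi(1-x')}$, so
$$Y(\theta_\phi)=t^d(\phi(x'-b))_yf'+t^{d+1}\tau(\phi)f'.\tag{4.2}$$
For $m'\in V'_{d+1}$, the vector $t^{d+1}m'$ is orthogonal to every $Y(\theta)$, and
$$\langle Y_wt^dm,\ X_{w'}t^{d+1}m'\rangle=-(d+1)(\sigma w,w')\langle t^dm,t^dm'\rangle.\tag{4.3}$$
Hence $Y$ is injective on $V'_{d+1}\otimes U'$.

Suppose $f^-\in V$, so that $M\subseteq V'_{d+1}$. In case (iii), let $\phi\ne0$ be the residue of $R'(u)$ at $u=b$ on $M\otimes U'$. Then $\phi x'=b\phi$, and $\tau(\phi)=0$ because $\Psi'$ is regular at $b$. Since $b\ne-c$, Corollary 3.2(iii) shows that $\phi$ has image in $V'_{d+1}$. But $\theta_\phi\neq0$ and $Y(\theta_\phi)=0$, a contradiction.

In case (iv), Lemma 3.3 gives $0\ne\theta\in M\otimes U'$ with $x'\theta=\theta$. Since $P'(1)\ne0$, we have $X'\theta=0$. Again $Y(\theta)=0$, a contradiction. ∎

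**Lemma 4.3.** *Suppose $b=0$, $C'(0)=0$ and $\mu'$ is open. Assume that either*

(i) *$d>0$ and $P'(0)\,C'(1)\ne0$, or*

(ii) *$d=0$ and $P'(0)=0$.*

*Then $f^-$ lies in $V$ and is non-isotropic.*

*Proof.* Here $c=d$ and $l_1=d-\delta$ in $K$. By Lemma 3.3, $1-x'$ is invertible on $M\otimes U'$. Write $O=O_{\mu'}$. By (2.1),
$$Y_ef=(\delta-\tfrac d2)f^--t^dX'_yf'-\tfrac d2(y,y)t^{d-1}f'.$$

*Case* (i). Put $\theta_i=(1-x')^{-1}(f'\otimes w_i)$ and
$$\phi=X'\,\frac{x'+d}{x'(1-x')}=(d+1)R'(1)-dR'(0).$$
This is defined on $M\otimes U'$ because $P'(0)P'(1)\ne0$. Its image lies in $V'_d$ by Corollary 3.2(iii).

By (4.1), $Y(\theta_i)=t^d(y,w_i)f'+t^{d+1}R'(1)_{w_i}f'$. Therefore
$$\sum_iX_{w^i}Y(\theta_i)=\big(\tau(R'(1))-2\delta\big)f^-+t^d\big(X'+(d+1)R'(1)\big)_yf'+d(y,y)t^{d-1}f'.$$
Combining this with (4.2) and $\Psi'(0)=0$, we get
$$2Y_ef+\sum_iX_{w^i}Y(\theta_i)-Y(\theta_\phi)=-d\,\Psi'(1)f^-.$$
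As $d\,\Psi'(1)\ne0$, we have $f^-\in V$. Pairing with $f^-$ and using (4.3) gives
$$d\,\Psi'(1)\langle f^-,f^-\rangle=(d+1)\,O(1)\langle f,f\rangle.$$
Now $O$ is regular at $1$, while $\Psi'(0)=0\ne\Psi'(1)$. So (3.4) gives $O(1)\ne0$, as required.

*Case* (ii). On $\mathcal T=M\otimes U'\otimes U'$, let $x_1=x'\otimes1$, and let $x_2$ be the operator $x'$ attached to the module $M\otimes U'$. Let $s$ swap the last two factors, let $\kappa:\mathcal T\to M$ contract them, and let $\epsilon\zeta=\kappa(\zeta)\otimes\sum w_i\otimes w^i$. The definition of $x'$ gives
$$x_2s-sx_1=\epsilon-1.\tag{4.4}$$

Identify an $H'$-endomorphism $F$ of $M\otimes U'$ with the map $\kappa(F\otimes1):\mathcal T\to M$, and put $F^\top=Fs$. By (3.1), $F(x_1+x_2)=F$. So (4.4) shows that $F(u)=F(u-x')^{-1}$ satisfies
$$F(u)^\top(x'+u-1)=F^\top+F(u)-\mathrm{tr}\,F(u).\tag{4.5}$$
Let $\mathcal N$ be the generalized kernel of $x'$ on $M\otimes U'$. Let $X_0\ne0$ be the residue of $R'(u)$ at $0$ on $M\otimes U'$. Then $X_0x'=0$, and $\tau(X_0)=0$ because $\Psi'$ is regular at $0$. We apply (4.5) twice.

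First take $F=Z=\mathrm{pr}_M\,X'(X'\otimes1)$, and put $Z_0=\mathrm{pr}_M\,X'(X_0\otimes1)$. The image of $X_0$ is a non-zero non-degenerate submodule of $X'(M\otimes U')$, so $Z_0\ne0$ by adjointness. Since $[X_{w'},X_w]=w\wedge w'$, we have $Z-Z^\top=1-\delta-x'$. Thus (4.5) becomes
$$(Z(u)^\top-1)(x'+u-1)=Z+Z(u)-\Psi'(u).$$
Restrict to $\mathcal N$, expand at $u=1$, and substitute $u=1-x'$ on the right. This gives
$$2Z_0=\Psi'(1-x')\quad\text{on }\mathcal N.\tag{4.6}$$

Next take $F=1$. Then (4.5) gives
$$F(u)-F(u)^\top=\frac{2u-2}{(2u-1)(u-x')}-\frac{O(u)}{(2u-1)(x'+u-1)}.$$
The left side is regular at $u=1$; call its value $A$. Hence $(x')^j=0$ on $\mathcal N$, where by (3.4)
$$j=\mathrm{ord}_1O=1+\mathrm{ord}_1\Psi'-\mathrm{ord}_0\Psi'.$$
On the other hand, (4.6) and $Z_0\ne0$ give $j>\mathrm{ord}_1\Psi'$. So $\Psi'(0)\ne0$. On $\mathcal N$, the value of $(u-1)^j/(x'+u-1)$ at $u=1$ is $(-x')^{j-1}$. Using (3.4) and (4.6), we obtain
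$$A=4Z_0/\Psi'(0).\tag{4.7}$$
Both sides vanish on the other generalized eigenspaces of $x'$.

Let $\Phi$ be $X_0\otimes1$ followed by the projection of $V'\otimes U'$ onto the generalized kernel of $J=1-x'$. Put $\iota m=\sum_i(X_0)_{w_i}m\otimes w^i$. Then $\Phi x_1=0$, $\Phi x_2=(1-J)\Phi$, $J\iota=0$ and $\Phi\epsilon=\iota\kappa$. So (4.4) gives
$$\Phi s(1-x_1)-J\Phi s=\iota\kappa-\Phi.$$
Since $1-x_1$ is invertible and $J$ is nilpotent on the image of $\Phi$, this equation determines $\Phi s$. Namely,
$$\Phi s=\iota\kappa(1-x_1)^{-1}-(1-J)^{-1}\Phi.$$
Multiplying by $s$ and substituting once more gives $((1-J)^{-2}-1)\Phi=\iota A$. Hence $2J\Phi=\iota A$.

By (4.7), we may choose $\zeta\in\mathcal T$ with $A\zeta=2f'$. Then $J\Phi\zeta=\iota f'$. Since $Z_0x_2=Z_0$, we also have
$$\mathrm{pr}_M\,X'\Phi\zeta=Z_0\zeta=\tfrac12\Psi'(0)f'.$$
Let $-\phi$ be the value of $R'(u)-X_0/u$ at $u=0$. Then $\phi x'=X'-X_0$ and $\tau(\phi)=-\Psi'(0)-\delta$. By (4.1) and (4.2),
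$$Y_ef+Y(\theta_\phi)+Y(\Phi\zeta)=tm,\qquad\text{where }\mathrm{pr}_M\,m=-\tfrac12\Psi'(0)f'.$$
Thus $M\subseteq V'_1$. Pairing with $f^-$ gives $\frac12\Psi'(0)\langle f^-,f^-\rangle=\langle f,f\rangle\ne0$. ∎

### 4.3. Proof of Proposition 4.1

We use induction on $N$. For $N\le2$, the assertions follow from (3.3) and the initial data. On level $0$, the operator $\mathcal C$ differs from $\mathcal C'$ by a scalar. So in both parts of the proposition we may assume that stages $r,\dots,2$ succeed and that (a)–(c) hold for $V'$.

Let $\Theta'$ and $\Theta$ be the multisets before and after stage $1$. The vertices using $c$, if there are any, lie on a single track $\Gamma$. Call the remaining tracks *passive*. For a maximal vector $f'\in V'$, let $v$ be its vertex on $\Gamma$. Let $D$ be the length of the tail attached at $v$, with $D=0$ if there is none. Let $\tilde P$ be the factor of $P'$ coming from the passive tracks.

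The formula for $\Psi_\mu$ in (b) follows from (3.3), written as
$$\Psi_\mu=\Psi'\cdot\frac{u^2-c^2}{u^2-b^2}\cdot\frac{u-c-1}{u-c}.$$

We need two observations.

($*$) If $-c$ is a label of a passive track, then $\Gamma$ is new, $c\ne0$, and $c$ is a label of that passive track too. Indeed, the vertex that this edge leaves does not use $c$.

($**$) If $-c$ is not a passive label, then whether $t^df'$ lies in $V$ depends only on $d$ and $v$. This follows from Corollary 3.2(iii) and part (c) for $V'$, since the tracks are connected.

Consider the following statement, which is true for $d=0$.

$(\mathrm H_d)$ *The maximal vectors of level $d$ are the $t^df'$ with $D\ge d$, and none is isotropic. None of the first $d$ edges of a tail has a passive label.*

Assume $(\mathrm H_d)$, and let $f=t^df'$ be maximal of weight $\mu$. Call $f$ *bad* if $0\notin\Theta$ and the label $0$ leaves $v+d\varepsilon_1$. We claim that $u^2$ divides $P_\mu$ if $f$ is bad, and that otherwise:

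1. $P_\mu$ is $\tilde P$ times the product of $u-y$ over the distinct labels $y$ leaving $v+d\varepsilon_1$;
2. $f^-\in V$ if and only if $D>d$;
3. if $f^-\in V$ and $P_\mu$ has no repeated root, then $f^-$ is non-isotropic.

*Case $d=0$.* Here $P^\circ=P'$. We have $P_\mu=(u-c)P'$ if $C'(c)\ne0$, and $P_\mu=P'$ otherwise. Moreover, $C'(c)\ne0$ exactly when either $c\notin\Theta'$, or $c$ occurs once in $\Theta'$ and $v$ uses it. If $c\ne0$, this condition says that $D>0$, and Lemma 4.2(i)–(iii) proves the claim.

If $c=0$, there are four possibilities.

- Suppose $0\notin\Theta'$. Then neither $0$ nor $1$ is an old label. By Lemma 4.2(i), $f^-$ lies in $V$ and is non-isotropic. By Lemma 4.2(iv), every $\mu'$ is open, so $D>0$.
- Suppose $0\in\Theta'$ and no vertex of $f'$ uses $0$. Then $P_\mu(0)=P'(0)\ne0$, and Lemma 4.2(ii) applies.
- Suppose $v$ uses $0$, and $0$ occurs once in $\Theta'$. Then $f$ is bad and $u^2\mid P_\mu$.
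- Suppose $v$ uses $0$, and $0$ occurs at least twice in $\Theta'$. Then $P'(0)=C'(0)=0\ne P'(1)$. By Lemmas 4.2(iv) and 4.3(ii), $f^-\in V$ if and only if $\mu'$ is open. By ($**$), this holds if and only if $v$ is open, that is, $D>0$.

*Case $1\le d\le p-2$.* The preceding edge of the tail has labels $b+1$ and $-b$, so these are not passive labels. In particular, no passive vertex uses $b$. By ($*$), $-c$ is not a passive label either.

Thus $C'(b)=0$ if and only if $b\in\Theta'$. Also, $b\in\Theta$ if and only if $b\in\Theta'$, or $\Gamma$ is new and $b=-c$. We have $P'=\tilde P$ if $\Gamma$ is new, and $P'=(u+c)\tilde P$ otherwise. In either case Corollary 3.2(i) gives
$$P^\circ=(u+b)\tilde P,\qquad P_\mu=\begin{cases}P^\circ&\text{if }b\in\Theta,\\(u-b)P^\circ&\text{if }b\notin\Theta.\end{cases}$$

For $b\ne0$, the claim follows from Lemma 4.2(i)–(iii). If $b=0\notin\Theta$, then $f$ is bad and $u^2\mid P_\mu$.

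Finally let $b=0\in\Theta$. Then $C'(0)=0$. Since $-c=-d\notin\{0,1\}$, we have $P'(0)P'(1)\ne0$. Since the tail did not stop at $1$, we have $C'(1)\ne0$. Lemmas 4.2(iv) and 4.3(i), together with ($**$), show that $f^-\in V$ exactly when $v$ is open, and that it is then non-isotropic.

*Case $d=p-1$.* Here $D=d$, and $f^-\notin V$ by Lemma 2.1(ii). So $P_\mu=P^\circ=(u+b)\tilde P$ by Corollary 3.2(ii). The vector $f$ is not bad, because $b=c+1\in\Theta$.

This proves the claim. Suppose that no $P_\mu$ of level $d$ has a repeated root. As the passive vertices may be chosen freely, statement 1 shows that the next edge of each tail has no passive label. So $(\mathrm H_{d+1})$ holds.

If $\mathcal C$ is diagonalizable, then no $P_\mu$ has a repeated root. Every $(\mathrm H_d)$ therefore holds and no vector is bad, so $\lambda$ is admissible. Conversely, if $\lambda$ is admissible, then statement 1 shows at each level that no $P_\mu$ has a repeated root. Again every $(\mathrm H_d)$ holds, and we obtain (a) and (b).

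The relation in (c) is symmetric, by adjointness. It holds for the edges of a tail because $X_{w_1}f^-=(d+1)f$. For the old edges it holds at level $0$ by induction. At higher levels only passive edges occur, and Corollary 3.2(iii) applies. ∎

### 4.4. Proof of Theorem 1

Conditions (i) and (ii) are equivalent by Lemma 2.2. For $p$-restricted $\lambda$, Proposition 4.1 gives the equivalence with (iii) and the decomposition. A summand that is not $p$-restricted would contain a non-maximal weight vector killed by the positive root vectors of $\mathrm{Lie}(H)$. This is excluded by Lemma 2.1(ii).

In general we apply Steinberg's tensor product theorem. A repeated composition factor in one tensor factor of $V$ gives a repeated factor in $V|_H$, so (ii) implies (iii). If (iii) holds, then $V|_H$ is a direct sum of twisted tensor products of $p$-restricted irreducible modules. These are irreducible, by the same theorem for $H$. ∎

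## 5. Littlewood–Richardson coefficients

### 5.1. The main result

Let $\lambda$ and $S$ be as in Theorem 2. Put
$$g_y(u)=\frac{u^2-y^2}{u^2-(y-1)^2}.$$
Expand $\Psi(u)$ in powers of $u^{-1}$. Its coefficients commute, they are self-adjoint, and
$$\Psi(u)X=X\,(\Psi(u)\otimes1)\,g_x(u).\tag{5.1}$$
To see this, note that these are identities in the enveloping algebra of $\mathfrak g$ over $\mathbb Z[\frac12]$. It suffices to check them on irreducible modules in characteristic $0$. There $V|_H$ is an orthogonal sum of modules $L_H(\mu)$, on which $\Psi$ acts by (3.3). A component of $X$ from $L_H(\mu)\otimes U$ to $L_H(\eta)$, with $x$-eigenvalue $y$, has $\eta=\mu\mp\varepsilon_j$ and $y=\pm b_j$, or else $\eta=\mu$ and $y=\frac12$. In each case $\Psi_\eta=\Psi_\mu g_y$.

So $V$ is the direct sum of the generalized eigenspaces $V[F]$ of $\Psi$, and these are $H$-submodules.

Put $V_1=V$ and $V_{j+1}=V_j'$. Let $\Psi_j$ be the operator $\Psi$ of $V_j$, and let $\Psi_j^0$ be its eigenvalue on a highest weight vector $v^+$. By Proposition 3.1, $\Psi_i=(\Psi_i^0/\Psi_j^0)\Psi_j$ on $V_j$ for $i\le j$. Let $\ell:V\to Kv^+=K$ be the composite of all the maps $\mathrm{ev}$. It is non-zero on every maximal vector.

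Let $T=\{i_1<\dots<i_{3k}\}$ correspond to any triple $\alpha,\beta,\gamma$ of partitions in the rectangle. Put $F_a=\Psi^0_{i_a}\prod_{a'\ge a}g_{c_{i_{a'}}}$, and let $z_a$ be the projection of $V_{i_a}$ onto $V_{i_a}[F_a]$. Define
$$v_T=z_1X_{w_{-i_1}}\cdots z_{3k}X_{w_{-i_{3k}}}v^+.$$
This is a vector of weight $\mu_T$ in $V[\Psi_{\mu_T}]$.

**Proposition 5.1.** *If $|\alpha|+|\beta|>|\gamma|$, then $\ell(v_T)=0$. If $|\alpha|+|\beta|=|\gamma|$, then $\ell(v_T)$ equals $c^\gamma_{\alpha\beta}$ times a non-zero element of $K$.*

*Proof.* Write $\mathrm{Res}_u$ for the coefficient of $u^{-1}$ in the expansion at infinity. Let $z$ be a polynomial in the coefficients of a series. For $\psi\in V_{i+1}$, equation (5.1) and Proposition 3.1 with $d=0$ give
$$\mathrm{ev}\big(z(\Psi_i)X_{w_{-i}}\psi\big)=-\mathrm{Res}_u\,\frac{\Psi_i(u)}{u-c_i-1}\,z(\Psi_ig_u)\,\psi.\tag{5.2}$$

By the Chinese remainder theorem, we may represent $z_a$ by such a polynomial. We choose it to equal $1$ to high order at $F_a$. We also require it to vanish to high order at the other eigenvalues of $\Psi_{i_a}$, and at all the other series $\Psi^0_{i_a}\prod_{a'\ge a}g_{y_{a'}}$ with $y_{a'}\in\mathbb F_p$.

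Iterating (5.2), we find that $\pm\ell(v_T)$ is the iterated residue, taken first in $u_1$, then in $u_2$, and so on, of
$$\prod_az_a\big(\Psi^0_{i_a}g_{u_a}\cdots g_{u_{3k}}\big)\cdot\prod_a\frac{\Psi^0_{i_a}(u_a)}{u_a-c_{i_a}-1}\cdot\prod_{a<a'}g_{u_{a'}}(u_a).$$
For our weight $\lambda$, the product (3.3) telescopes to
$$\frac{\Psi_i^0(u)}{u-c_i-1}=\prod_{j\in S,\ j\ge i}\frac{u-c_j+1}{u-c_j}.$$

By partial fractions, the iterated residue is a sum of local iterated residues at the points of $\mathbb F_p^{3k}$. In each of these, the factors that do not vanish at the point are expanded as power series. For $c\in\{1,2,3\}$, the equation $g_y=g_c$ forces $y=c$. So the $z_a$ remove every point except $u_a=c_{i_a}$, where they may be replaced by $1$.

Let $\mathbf x,\mathbf y,\mathbf z$ be the local coordinates at this point belonging to $S_1,S_2,S_3$. Since $p\ge7$, the factors $u_a+u_{a'}$ and $u_a+u_{a'}-1$ are units. Up to a unit power series, the integrand is therefore
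$$\frac{\Delta(\mathbf x)\Delta(\mathbf y)\Delta(\mathbf z)}{\prod_{i,j}(x_i-y_j)(y_i-z_j)}\ \prod_{i=1}^k\frac{x_i^{\alpha_{k+1-i}+i-1}\ y_i^{\beta_{k+1-i}+i-1}}{z_i^{\gamma_i+k-i+1}},$$
where $\Delta$ is the Vandermonde product and $z_1,\dots,z_k$ now denote the entries of $\mathbf z$.

This function is homogeneous of degree $|\alpha|+|\beta|-|\gamma|-3k$. So the residue vanishes if $|\alpha|+|\beta|>|\gamma|$. In the case of equality, only the constant term of the unit contributes.

For a symmetric polynomial $h$, summing over the simple poles and using the bialternant formula for Schur polynomials gives the identity
$$\mathrm{Res}_{\mathbf x}\frac{h(\mathbf x)\,\Delta(\mathbf x)\prod_ix_i^{\alpha_{k+1-i}+i-1}}{\prod_{i,j}(x_i-y_j)}=\pm h(\mathbf y)\,s_\alpha(\mathbf y).$$
Apply it to $\mathbf x$ and then to $\mathbf y$. What remains is, up to sign, the coefficient of $\prod_iz_i^{\gamma_i+k-i}$ in $\Delta s_\alpha s_\beta$. This is $c^\gamma_{\alpha\beta}$. ∎

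### 5.2. Proof of Theorem 2

Put $F=\Psi_{\mu_T}$. By the linkage principle, a summand $V[F']$ with a composition factor $L_H(\mu_T)$ contains a maximal vector whose weight is linked to $\mu_T$. Then $F'=F$ by (3.3). So it suffices to consider $V[F]$.

Suppose $V[F]$ has a weight $\nu\ge\mu_T$, and take $\nu$ maximal. The $\nu$-weight space of $V[F]$ consists of maximal vectors, so it is spanned by one such vector $f$. By Lemma 2.1(iii) and induction, $\nu=\mu_{T'}$ for some $T'\subseteq S$. The functions $g_1,g_2,g_3$ are multiplicatively independent, so $T'$ meets each $S_a$ in $k$ elements.

The projections defining $v_{T'}$ are self-adjoint, and they fix the maximal vectors obtained from $f$ by applying the successive operators $\partial_t$. Hence $\langle v_{T'},f\rangle\ne0$. So $v_{T'}$ is a non-zero multiple of $f$, and $\ell(v_{T'})\ne0$.

Since $\nu\ge\mu_T$, the $a$-th element of $T'$ is at least the $a$-th element of $T$, for every $a$. If $T'\ne T$, its partitions therefore satisfy $|\alpha'|+|\beta'|>|\gamma'|$, contradicting Proposition 5.1. Thus $T'=T$, and the same proposition gives $p\nmid c^\gamma_{\alpha\beta}$.

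It follows that if $p\mid c^\gamma_{\alpha\beta}$, then $\mu_T$ is not a weight of $V[F]$, and $L_H(\mu_T)$ does not occur. If $p\nmid c^\gamma_{\alpha\beta}$, then $v_T\ne0$. By the above, $\mu_T$ is then a maximal weight of $V[F]$ with multiplicity one. So there is a maximal vector of weight $\mu_T$, and $L_H(\mu_T)$ occurs exactly once. ∎
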